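\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\def\calF{\mathcal{F}}
\def\calR{\mathcal{R}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calZ{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Bounded rank and rational identities on additive groups over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

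\begin{document}

\maketitle

\begin{abstract}
Let $\D$ be a division ring of infinite dimension over its center, and $\Gamma$ be an arbitrary additive subgroup of $\D^g$.
We prove that if $\Gamma$ satisfies a non-trivial rational identity, then it satisfies a non-trivial \emph{linear} one.
If there is no such identity, then every set of matrices of rank at most $r$ that is affinely parametrized by $\Gamma$
lies in a compression space of rank at most $r$. The center may be finite, and $\Gamma$ need not be stable under any multiplication.
It follows that generating subrings, graphs of outer automorphisms and of involutions, and non-central subnormal subgroups
satisfy no non-trivial rational identity. We also obtain Flanders's theorem for left vector spaces of matrices over every division ring.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A03, 15A30, 16K40, 16R50.

\vskip 2mm
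\noindent
\emph{Keywords:} Bounded rank spaces, Compression space, Division ring, Rational identity, Free field.

\section{Introduction}

Let $\D$ be a division ring with center $\calZ$. It is called \textbf{centrally finite} or \textbf{centrally infinite} according to whether
$[\D:\calZ]$ is finite or not. Columns form right vector spaces, and $\rk M$ is the dimension of the column space of $M\in\Mat_{n,p}(\D)$.
Sets of matrices $\calV$ and $P\calV Q$, with $P$ and $Q$ invertible, are called \textbf{equivalent}.
A \textbf{rank-$\overline r$} set is one whose elements all have rank at most $r$.

We write $\calR(s,t)$ for the set of $n$ by $p$ matrices that vanish outside of their first $s$ rows and first $t$ columns.
The sets that are equivalent to it are the \textbf{compression spaces}. A set $\calV$ is \textbf{$r$-decomposable} when it is equivalent to a subset of some $\calR(s,t)$
with $s+t\leq r$. In other words, there are subspaces $U\subset\D^p$ and $W\subset\D^n$ such that
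$$\codim U+\dim W\leq r \quad\text{and}\quad \forall M\in\calV,\; MU\subset W.$$
Such a set has rank at most $r$, and the central question of the theory is to decide when the converse holds.

For very large spaces over fields, the answer is due to Dieudonn\'e \cite{Dieudonne}, Flanders \cite{Flanders} and Meshulam \cite{Meshulam}.
After work of \v Semrl \cite{Semrl}, it was extended to centrally finite division rings as follows.

\begin{theo}[de Seguins Pazzis \cite{dSP}]\label{source}
Let $\F$ be a subfield of $\calZ$ with $d:=[\D:\F]$ finite, and let $n\geq p\geq r$.
A rank-$\overline r$ $\F$-affine subspace of $\Mat_{n,p}(\D)$ has dimension at most $dnr$. In the case of equality it is equivalent to $\calR(0,r)$,
or to $\calR(r,0)$ with $n=p$, or to one exceptional affine plane $\calU_2$ of $\Mat_2(\F_2)$.
\end{theo}

In smaller dimensions many other spaces appear, and even over $\mathbb C$ the published classifications stop at rank $4$ \cite{EH,HL}.
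A further difficulty arises for mere additive groups in positive characteristic. For example, over any field $\mathbb K$ of characteristic $2$, the set
\begin{equation}\label{example}
\biggl\{\begin{bmatrix}1&\xi\\ \xi&\xi^2\end{bmatrix}\mid \xi\in\mathbb K\biggr\}
\end{equation}
is a rank-$\overline 1$ coset of an additive group, and it is not $1$-decomposable.

We turn here to centrally infinite division rings. Dimension counts over $\calZ$ are no longer available, and the problem becomes one about rational identities.
Let us fix the terminology.

An \textbf{extension} of $\D$ is a division ring $\E\supset\D$ whose center includes $\calZ$.
A \textbf{linear form} over $\E$ in the variables $z=(z_1,\dots,z_g)$ is an element of $(\E\otimes_\calZ\E)^g$. We write it
$$t=\sum_{j=1}^{\ell}u_j\,z_{\nu_j}\,v_j \qquad (u_j,v_j\in\E),$$
and we evaluate it at the points of $\E^g$ in the obvious way. An \textbf{affine matrix} is a sum $L=A+B(z)$, where $A$ has entries in $\D$
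and the entries of $B$ are linear forms over $\D$. If $\D$ is centrally finite, the sets $L(\D^g)$ are exactly the $\calZ$-affine spaces of matrices.

A \textbf{rational expression} is built from $z_1,\dots,z_g$ and elements of $\D$ by sums, products and inversions. It is defined at a point if its evaluation there
never inverts $0$. A subset $S\subset\D^g$ is \textbf{dense} if every rational expression that is defined at some point over some extension of $\D$
is also defined at some point of $S$. Applying this to $e^{-1}$ shows that a dense set satisfies only trivial rational identities: if $e$ vanishes wherever it is defined on $S$,
then it vanishes wherever it is defined, over every extension.

Amitsur \cite{Amitsur} proved that $\D^g$ is dense when $\D$ is centrally infinite \emph{and $\calZ$ is infinite}. The matrix version of this is
Cohn's specialization lemma \cite[Chapter 6]{CohnSkew}. Still for an infinite center, there are analogues for involutions (Rosen \cite{Rosen}),
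for anti-automorphisms (Thu and Trang \cite{TT}) and for subnormal subgroups (Chiba \cite{Chiba}).
The classical method replaces a point $\xi$ with $\xi+\lambda\xi'$ and expands in powers of a central scalar $\lambda$.
It therefore needs a set that is stable under infinitely many central scalars. Flanders needed a large field for the same reason.

Our main result requires nothing but stability under sums and differences, and it shows that linear identities are the only obstruction.

\begin{theo}\label{main}
Let $\D$ be a centrally infinite division ring, and $\Gamma$ be an additive subgroup of $\D^g$. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item No non-zero linear form over $\D$ vanishes on $\Gamma$;
\item $\Gamma$ is dense;
\item For every affine matrix $L$ and every $r\geq0$, if $L(\Gamma)$ is a rank-$\overline r$ set then $L(\D^g)$ is $r$-decomposable.
\end{enumerate}
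\end{theo}

The theorem fails over every centrally finite division ring, since $\D^g$ then satisfies (a) together with a polynomial identity (for large $g$).
It does not describe the groups that violate (a). Those include all the groups with entries in a commutative subfield, and hence all the classical examples as well as \eqref{example}.
The main interest of the theorem lies in positive characteristic, where an additive group may be stable under no central scalar outside of the prime field, even if $\calZ$ is infinite.

Condition (a) is easy to test. Our first application is a classification with no assumption on the size of the space.
A subring \textbf{generates} $\D$ if it lies in no proper division subring.

\begin{cor}\label{modules}
Let $\D$ be centrally infinite and $R$ be a subring that generates $\D$. Every rank-$\overline r$ coset of a left $R$-submodule of $\Mat_{n,p}(\D)$ is $r$-decomposable.
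\end{cor}

For left vector spaces, this removes the finiteness assumption from Theorem \ref{source}.

\begin{cor}\label{flanders}
Let $\D$ be any division ring, and let $n\geq p\geq r\geq1$. A rank-$\overline r$ affine subspace of the left $\D$-vector space $\Mat_{n,p}(\D)$ has dimension at most $nr$,
and the cases of equality are those of Theorem \ref{source}.
\end{cor}

The next two corollaries extend the results on involutions, anti-automorphisms and subnormal subgroups that were quoted above, and they hold for an arbitrary center.

\begin{cor}\label{autos}
Let $\D$ be centrally infinite and $R$ be a subring that generates $\D$. Let $\sigma_1,\dots,\sigma_g$ be automorphisms or anti-automorphisms of $\D$ such that
no $\sigma_i\sigma_j^{-1}$ with $i\neq j$ is an inner automorphism. Then, for all $m\geq1$, the set
$$\bigl\{(\sigma_i(\xi_j))_{i,j}\mid \xi_1,\dots,\xi_m\in R\bigr\}$$
is dense in $\D^{gm}$. In particular, $R^m$ is dense in $\D^m$.
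\end{cor}

\begin{cor}\label{subnormal}
Let $\D$ be centrally infinite and $N$ be a non-central subnormal subgroup of $\D^\times$. Then $N^g$ is dense for all $g\geq1$.
\end{cor}

Here is the idea of the proof. We replace central scalars by the $2^d$ subset sums of $d$ elements of $\Gamma$, and we let the cube $\{0,1\}^d$ collapse to a fat point.
This bounds the average rank on the cube from below by a normalized rank that involves $d$ commuting infinitesimals.
Once that normalized rank is nearly maximal, any further infinitesimals produce multilinear expressions of small rank.
For multilinear expressions, a crude compression lemma allows one to pass from $\Gamma$ to the free field at the cost of a constant factor,
and this factor disappears in the limit.

Section \ref{basic} gathers the tools. Theorem \ref{main} is proved in Section \ref{proof}, and the corollaries in Section \ref{cors}.

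\section{Basic results}\label{basic}

From now on $\D$ is centrally infinite, unless stated otherwise. The letter $\tau$ denotes a central indeterminate.
If $G$ is a matrix over $\E[\tau]$, its rank over $\E(\tau)$ is at least $\rk G(0)$ and at least $\rk G(1)$. Indeed, a relation between columns of $G$
can be taken polynomial and not divisible by $\tau$ or by $\tau-1$.

\subsection{The free field}

Let $\calF$ be the free product over $\calZ$ of $\D$ and of the free algebra $\calZ\langle x_1,x_2,\dots\rangle$.
We use the following theorem of Cohn (see \cite[Chapters 4 and 5]{CohnSkew} and \cite[Section 7.5]{CohnFir}).
The ring $\calF$ is a free ideal ring, and it embeds in a division ring $\U$ that it generates, with the following properties:
\begin{enumerate}[(U1)]
\item An $n$ by $p$ matrix over $\calF$ that has rank $r$ over $\U$ is the product of an $n$ by $r$ matrix and an $r$ by $p$ matrix over $\calF$.
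\item If a ring homomorphism defined on $\calF$ takes all the matrices that are invertible over $\U$ to invertible matrices, then it extends to $\U$.
\end{enumerate}
These facts hold whatever the cardinality of $\calZ$. Note that $\U$ is an extension of $\D$.

Put $x:=(x_1,\dots,x_g)\in\U^g$. The \textbf{generic rank} of an affine matrix $L$ is $\rk L(x)$, and a square affine matrix is \textbf{full} if $L(x)$ is invertible.
By (U1), the rank of $L$ at any point over any extension is at most its generic rank.

We view $\Omega:=\U\otimes_\calZ\U$ as a $\U$-bimodule through $u(a\otimes b)v=ua\otimes bv$. The next two lemmas are standard.

\begin{lemma}\label{derivations}
For each $k\geq1$ there is a derivation $\partial_k:\U\rightarrow\Omega$ that vanishes on $\D$ and on every $x_l$ with $l\neq k$, and that takes $x_k$ to $1\otimes1$.
The common kernel of these derivations is $\D$.
\end{lemma}

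\begin{proof}
Make $\U\oplus\Omega$ into a $\calZ$-algebra in which $\Omega$ is an ideal of square zero. Map $\calF$ to it by $x_k\mapsto(x_k,1\otimes1)$, and by the inclusion on $\D$ and on the other generators.
A matrix that is invertible modulo $\Omega$ is invertible, so this map extends to $\U$ by (U2). The extension reads $u\mapsto(u,\partial_ku)$, which defines $\partial_k$.

For a given $u$, almost all the $\partial_ku$ vanish. Define bimodule maps $\theta_k:\Omega\rightarrow\U\otimes_\D\U$ by $\theta_k(a\otimes b)=ax_k\otimes b-a\otimes x_kb$. Then
$$u\otimes1-1\otimes u=\sum_k\theta_k(\partial_ku)\quad\text{in }\U\otimes_\D\U,$$
because both sides are derivations and they agree on $\calF$. If every $\partial_ku$ vanishes, then $u\otimes1=1\otimes u$.
Hence $1$ and $u$ are right linearly dependent over $\D$, that is $u\in\D$.
\end{proof}

\begin{lemma}\label{linearization}
For every rational expression $e$ there is a square affine matrix $L_e$ such that, at every point over every extension, $e$ is defined if and only if $L_e$ is invertible.
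In particular, if $e$ is defined somewhere then $L_e$ is full.
\end{lemma}

\begin{proof}
By induction, we construct $L_e$ along with a constant row $u$ and a constant column $v$ such that $e=uL_e^{-1}v$ wherever $e$ is defined.
If $e$ is a constant or a variable, take $L_e=\left[\begin{smallmatrix}1&-e\\0&1\end{smallmatrix}\right]$ and select the upper right entry of the inverse.
Given triples $(u_i,L_i,v_i)$ for $e_1$ and $e_2$, the matrices
$$\begin{bmatrix}L_1&0\\0&L_2\end{bmatrix},\qquad\begin{bmatrix}L_1&-v_1u_2\\0&L_2\end{bmatrix},\qquad L_1\oplus\begin{bmatrix}L_1&v_1\\-u_1&0\end{bmatrix}$$
serve for $e_1+e_2$, $e_1e_2$ and $e_1^{-1}$, respectively. In the last case, $e_1^{-1}$ is the lower right entry of the inverse.
\end{proof}

\subsection{The values of linear forms}

The \textbf{length} of a linear form is the least number of terms with which it can be written. In a shortest expression $\sum_ju_jz_{\nu_j}v_j$, the elements $u_j$
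that are attached to a given variable are linearly independent over $\calZ$, and so are the elements $v_j$.
Let us call a subset of $\U$ \textbf{thin} if it spans a finite-dimensional vector space over $\calZ$.

The next lemma belongs to the theory of generalized polynomial identities of Amitsur, Martindale and Kharchenko \cite{BMM}. We prove the version that we need.

\begin{lemma}\label{independence}
Let $R$ and $\sigma_1,\dots,\sigma_g$ be as in Corollary \ref{autos}. For every non-zero linear form $t$ over $\D$, the set $\{t(\sigma_1(\xi),\dots,\sigma_g(\xi))\mid\xi\in R\}$ is not thin.
In particular, $t(\D^g)$ is not thin for any non-zero linear form $t$ over $\D$.
\end{lemma}

\begin{proof}
No set $\sigma_\nu(R)$ is thin: otherwise its span would be a finite-dimensional division algebra over $\calZ$, and so it would equal $\D$.

Call $t$ \emph{bad} if the set in the statement is thin. Split $t=t_++t_-$, where $t_+$ collects the variables that belong to automorphisms.
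For $y\in R$, let $t^y$ be obtained by replacing $z_\nu$ with $\sigma_\nu(y)z_\nu$ in $t_+$ and with $z_\nu\sigma_\nu(y)$ in $t_-$. This amounts to replacing $\xi$ with $y\xi$.
Thus the bad forms make up a $\D$-bimodule that is stable under $t\mapsto t^y$.

Let $t$ be bad with $t_+\neq0$, and let $t_+=\sum_ju_jz_{\nu_j}v_j$ be a shortest expression. We can assume that $u_1=1$.
For $y\in R$, the form $s:=t^y-\sigma_{\nu_1}(y)\,t$ is bad, and
$$s_+=\sum_{j\geq2}\bigl(u_j\sigma_{\nu_j}(y)-\sigma_{\nu_1}(y)u_j\bigr)z_{\nu_j}v_j$$
is shorter than $t_+$. As long as $s_+\neq0$ for some $y$, we replace $t$ with $s$. When the process stops,
$u_j\sigma_{\nu_j}(y)u_j^{-1}=\sigma_{\nu_1}(y)$ holds for all $j$ and all $y\in R$, and hence for all $y\in\D$. Then $\nu_j=\nu_1$ and $u_j\in\calZ$, so $t_+$ has length $1$.
We have found a bad form $z_\nu+t'$ in which $\sigma_\nu$ is an automorphism and $t'_+=0$. Moreover, $t'=0$ if we started with $t_-=0$.

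Since $z_\nu$ is not bad, no non-zero bad form has $t_-=0$. No non-zero bad form has $t_+=0$ either: apply the previous sentence to the subring $\sigma_\kappa(R)$
and the maps $\sigma_i\sigma_\kappa^{-1}$, where $\sigma_\kappa$ is one of the anti-automorphisms.

It remains to exclude a bad form $t=z_\nu+t'$ as above with $t'\neq0$. Let $t'=\sum_ju_jz_{\nu_j}v_j$ be a shortest expression.
For $y\in R$, the bad form $s:=t^y-\sigma_\nu(y)\,t$ satisfies $s_+=0$, and so it is zero:
$$\sum_j\sigma_\nu(y)u_j\,z_{\nu_j}v_j=\sum_ju_j\,z_{\nu_j}\sigma_{\nu_j}(y)v_j.$$
Hence $\sigma_\nu(R)u_1$ lies in the $\calZ$-span of the $u_j$'s, a contradiction.

For the last statement, set all the variables but one to zero, and take $R=\D$ and the identity map.
\end{proof}

In particular, a linear form over $\D$ is determined by its values on $\D^g$. We now show that condition (a) persists when coefficients are allowed in the free field.

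\begin{lemma}\label{persist}
Let $\Gamma$ satisfy condition (a) of Theorem \ref{main}. Then $t(\Gamma)$ is not thin for any non-zero linear form $t$ over $\U$.
\end{lemma}

\begin{proof}
Assume first that $t$ is a non-zero form over $\D$ and that $t(\Gamma)$ spans a finite-dimensional $\calZ$-space $S$.
Lemma \ref{independence} gives $\xi\in\D^g$ with $t(\xi)\notin S$. The $\D$-bimodule $\D$ is simple, with endomorphism ring $\calZ$.
By Jacobson's density theorem, some linear form $t_1$ in one variable vanishes on $S$ but not at $t(\xi)$. Then $t_1\circ t$ contradicts (a).

In the general case, take a counterexample $t=\sum_{j=1}^\ell u_jz_{\nu_j}v_j$ of minimal length $\ell$, with $u_1=1$.
Let $k\geq1$, let $\lambda:\U\rightarrow\calZ$ be $\calZ$-linear, and put $u'_j:=(\lambda\otimes\mathrm{id})(\partial_ku_j)\in\U$.
For $\gamma\in\Gamma$, the Leibniz rule yields
$$\sum_ju'_j\gamma_{\nu_j}v_j=(\lambda\otimes\mathrm{id})\bigl(\partial_k\,t(\gamma)\bigr)-\sum_j(\lambda\otimes\mathrm{id})\bigl(u_j\gamma_{\nu_j}\,\partial_kv_j\bigr).$$
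As $\gamma$ varies, the first term on the right ranges over a thin set, because $\partial_k$ is $\calZ$-linear.
The other terms remain in the $\calZ$-span of the finitely many right tensor factors of the $\partial_kv_j$'s.
Thus the form $\sum_ju'_jz_{\nu_j}v_j$ takes $\Gamma$ to a thin set. Since $u'_1=0$, it is shorter than $t$, and so it is zero. Hence all the $u'_j$'s vanish.

Varying $\lambda$ and $k$, we deduce from Lemma \ref{derivations} that every $u_j$ belongs to $\D$.
Choose a left $\D$-linear map $\psi:\U\rightarrow\D$ with $\psi(v_1)\neq0$. Then $\sum_ju_jz_{\nu_j}\psi(v_j)$ is a non-zero form over $\D$,
and it takes $\Gamma$ to the thin set $\psi(t(\Gamma))$. This contradicts the first case.
\end{proof}

\subsection{Two compression lemmas}

The first lemma is the description of non-full linear matrices that is due to Cohn \cite{CohnSkew}; see also \cite{FR}.

\begin{lemma}\label{generic}
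If an affine matrix $L$ has generic rank $r$, then $L(\D^g)$ is $r$-decomposable.
\end{lemma}

\begin{proof}
Let $L=A+B(z)$ have $n$ rows and $p$ columns. We use induction on $n$. Assume that the column space of $L(x)$ contains a non-zero vector of $\D^n$.
After row operations over $\D$, it contains the first standard vector. Deleting the first row then lowers the generic rank to $r-1$, and we conclude by induction.

Assume now that there is no such vector. Write $B=\sum_ja_jz_{\nu_j}b_j$ with columns $a_j$ and rows $b_j$ over $\D$.
Let $y$ be a row and $v$ be a column over $\U$ such that $yL(x)=0$ and $L(x)v=0$. Applying $\partial_\nu$ to the second equation and multiplying by $y$, we find
$$\sum_{j:\,\nu_j=\nu}ya_j\otimes b_jv=0\qquad(1\leq\nu\leq g).$$
Let $\varphi:\U\rightarrow\D$ be right $\D$-linear and $\psi:\U\rightarrow\D$ be left $\D$-linear, both acting entrywise on vectors.
Applying $\varphi\otimes\psi$ gives $\varphi\bigl(yB(\xi)\psi(v)\bigr)=0$ for all $\xi\in\D^g$.
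Since $\varphi$ and $y$ are arbitrary, the vector $B(\xi)\psi(v)\in\D^n$ belongs to the column space of $L(x)$, and so it is zero.
As this holds for all $\xi$, we get $B(x)\psi(v)=0$.

Expanding in a left $\D$-basis of $\U$ shows that $v$ is a right $\U$-linear combination of vectors of the form $\psi(v)$.
Hence $B(x)v=0$, then $Av=0$, and then $A\psi(v)=0$. Therefore the common kernel $U\subset\D^p$ of the matrices of $L(\D^g)$ spans
a $\U$-space that includes $\Ker L(x)$. Thus $\codim U\leq r$, and we take $W=\{0\}$.
\end{proof}

The second lemma loses a constant factor, but it applies to every additive group. Over finite fields, a lemma of this type is due to Haramaty and Shpilka \cite{HS}.

\begin{lemma}\label{crude}
Over any division ring, a rank-$\overline s$ additive group of matrices is $4s$-decomposable.
\end{lemma}

\begin{proof}
We use induction on $s$. We can assume that $s\geq1$ and that the group contains $J:=I_s\oplus0$. Let $M$ belong to the group, and let $M'$ be obtained from it
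by deleting the first $s$ rows and columns. The Frobenius rank inequality for the product
$\begin{bmatrix}I&I\end{bmatrix}(J\oplus M)\left[\begin{smallmatrix}I\\I\end{smallmatrix}\right]$ gives
$$s\geq\rk(J+M)\geq\rk\begin{bmatrix}J&M\end{bmatrix}+\rk\begin{bmatrix}J\\M\end{bmatrix}-s-\rk M\geq2(s+\rk M')-2s.$$
Thus the matrices $M'$ form an additive group in which the rank is at most $s/2$. That group is $2s$-decomposable by induction, and it remains to restore the $s$ rows and the $s$ columns.
\end{proof}

\subsection{The leading part of a full matrix}

An additive group cannot be rescaled, and so the constant term of an affine matrix cannot be removed by homogenization.
The next lemma makes up for this. Its proof follows the combinatorial relaxation method, as used by Hirai \cite{Hirai} for Dieudonn\'e determinants.
For $\alpha\in\Z^n$, put $\tau^\alpha:=\Diag(\tau^{\alpha_1},\dots,\tau^{\alpha_n})$.

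\begin{lemma}\label{weights}
Let $A+B(z)$ be a full $n$ by $n$ affine matrix, and let $\varepsilon\in\{1,-1\}$. There are $P,Q\in\GL_n(\D)$ and $\alpha,\beta\in\Z^n$ such that
$$A_\tau:=\tau^\alpha PAQ\,\tau^\beta\quad\text{and}\quad B_\tau(z):=\tau^{\varepsilon}\,\tau^\alpha PB(z)Q\,\tau^\beta$$
involve no negative power of $\tau$, and such that the affine matrix $A_0+B_0(z)$ obtained at $\tau=0$ is full.
\end{lemma}

\begin{proof}
Call $(P,Q,\alpha,\beta)$ admissible if no negative power occurs. This is the case whenever all the $\alpha_i$'s and $\beta_j$'s are positive.

The matrix $G:=A+\tau^\varepsilon B(x)$ is invertible at $\tau=1$, and hence it is invertible over $\U((\tau))$.
The $\tau$-adic valuation of the Dieudonn\'e determinant is a homomorphism $\omega:\GL_n(\U((\tau)))\rightarrow\Z$, which is non-negative on the matrices with entries in $\U[[\tau]]$.
Therefore $\sum_i\alpha_i+\sum_j\beta_j\geq-\omega(G)$ for every admissible quadruple. Choose one for which this sum is minimal, and assume that $A_0+B_0(z)$ is not full.

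Lemma \ref{generic} gives subspaces $U$ and $W$ of $\D^n$, with $\dim W<\dim U$, such that $A_0$ and all the matrices $B_0(\xi)$ with $\xi\in\D^g$ map $U$ into $W$.
Give the degree $\beta_j$ to the $j$-th standard vector of the source, and the degree $-\alpha_i$ to the $i$-th standard vector of the target.
Then $A_0$ is homogeneous of degree $0$, and $B_0(\xi)$ is homogeneous of degree $\varepsilon$.
So we can replace $U$ and $W$ with the spans of the top homogeneous components of their vectors: this preserves both the dimensions and the inclusions.

Homogeneous changes of bases commute with $\tau^\alpha$ and $\tau^\beta$, and can be absorbed into $P$ and $Q$.
Thus we can assume that $U$ and $W$ are spanned by the standard vectors with indices in some sets $J$ and $I$, respectively, with $\#I<\#J$.
The entries of $A_\tau$ and $B_\tau$ in the positions $(i,j)$ with $i\notin I$ and $j\in J$ are then divisible by $\tau$.
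Subtract $1$ from $\beta_j$ for all $j\in J$, and add $1$ to $\alpha_i$ for all $i\in I$. The new quadruple is admissible and has a smaller sum, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

Everything rests on the following statement.

\begin{prop}\label{key}
If $\Gamma$ satisfies condition (a), then every full affine matrix is invertible at some point of $\Gamma$.
\end{prop}

Fix such a group $\Gamma$ and a full $n$ by $n$ affine matrix $L=A+B(z)$. We apply Lemma \ref{weights} with $\varepsilon=-1$.
Replacing $L$ with $PLQ$, we can assume that $P=Q=I_n$. In all the Kronecker products below, the left factor has central entries.

\subsection{Collapsing the cube}

Let $d\geq0$. For $1\leq i\leq d$, consider the square matrix of size $2^d$
$$c_i(\tau):=I_2\otimes\cdots\otimes I_2\otimes\begin{bmatrix}0&0\\1&\tau\end{bmatrix}\otimes I_2\otimes\cdots\otimes I_2,$$
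in which the middle factor is in the $i$-th position, and put $c_i:=c_i(0)$. The matrices $c_i$ commute, are strictly lower triangular, and have square zero.
For a list $\gamma=(\gamma^1,\dots,\gamma^d)$ of elements of $\Gamma$, set
$$T(\gamma):=I_{2^d}\otimes A_0+\sum_{i=1}^dc_i\otimes B_0(\gamma^i)\quad\text{and}\quad\rho(\gamma):=2^{-d}\rk T(\gamma).$$
Let $\rho^*\leq n$ be the supremum of $\rho(\gamma)$ over all the lists, of all lengths.

\begin{claim}\label{cube}
For every list $\gamma$ of length $d$,
$$\rho(\gamma)\leq2^{-d}\sum_{J\subset\{1,\dots,d\}}\rk L\Bigl(\sum_{i\in J}\gamma^i\Bigr).$$
\end{claim}

\begin{proof}
The matrix
$$G:=I_{2^d}\otimes A_\tau+\sum_{i=1}^dc_i(\tau)\otimes B_\tau(\gamma^i)$$
has entries in $\D[\tau]$, and $G(0)=T(\gamma)$. Over $\calZ(\tau)$, the matrix $\left[\begin{smallmatrix}0&0\\1&\tau\end{smallmatrix}\right]$ is similar to $\Diag(0,\tau)$.
Hence $G$ is similar to the direct sum, over all the subsets $J$, of the matrices
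$$A_\tau+\tau\sum_{i\in J}B_\tau(\gamma^i)=\tau^\alpha L\Bigl(\sum_{i\in J}\gamma^i\Bigr)\tau^\beta.$$
The claim follows from $\rk G(0)\leq\rk G$.
\end{proof}

If $L$ were singular on the whole of $\Gamma$, we would have $\rho^*\leq n-1$. So it suffices to prove that $\rho^*=n$.

\subsection{Multilinear expressions of small rank}

Let $\eta>0$, and choose a list $\gamma$ of length $d$ with $\rho(\gamma)\geq\rho^*-\eta$. Put $N:=2^d$, $T:=T(\gamma)$ and $a:=\rk T$.
Choose invertible matrices $P'$ and $Q'$ over $\D$ with $P'TQ'=I_a\oplus0$, and split accordingly
$$P'\bigl(I_N\otimes B_0(z)\bigr)Q'=\begin{bmatrix}B_{11}(z)&B_{12}(z)\\B_{21}(z)&B_{22}(z)\end{bmatrix}.$$
Given $g$-tuples of variables $z^1,\dots,z^m$, define $w_1(z^1):=B_{22}(z^1)$ and, for $m\geq2$,
$$w_m(z^1,\dots,z^m):=B_{21}(z^1)B_{11}(z^2)\cdots B_{11}(z^{m-1})B_{12}(z^m).$$
Finally, put
$$f_m(z^1,\dots,z^m):=\sum_{\pi\in\mathfrak S_m}w_m(z^{\pi(1)},\dots,z^{\pi(m)}).$$
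Over a large field, and at a matrix of maximal rank, such expressions vanish: these are the classical Flanders--Atkinson identities. Here is an approximate substitute for them.

\begin{claim}\label{small}
For all $m\geq1$ and all $\delta^1,\dots,\delta^m\in\Gamma$, one has $\rk f_m(\delta^1,\dots,\delta^m)\leq2^mN\eta$.
\end{claim}

\begin{proof}
Let $\gamma'$ be the list $(\delta^1,\dots,\delta^m,\gamma^1,\dots,\gamma^d)$, and let now $c_1,\dots,c_m$ have size $2^m$. Then
$$T(\gamma')=I_{2^m}\otimes T+\sum_{i=1}^mc_i\otimes\bigl(I_N\otimes B_0(\delta^i)\bigr).$$
Put $C_{kl}:=\sum_ic_i\otimes B_{kl}(\delta^i)$. The matrix $T(\gamma')$ is equivalent to
$\left[\begin{smallmatrix}I+C_{11}&C_{12}\\C_{21}&C_{22}\end{smallmatrix}\right]$, and $C_{11}$ is nilpotent. Thus $\rk T(\gamma')=2^ma+\rk S$, where
\begin{equation}\label{schur}
S:=C_{22}-\sum_{k\geq0}C_{21}(-C_{11})^kC_{12}.
\end{equation}
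It follows that $\rk S=2^mN\bigl(\rho(\gamma')-\rho(\gamma)\bigr)\leq2^mN\eta$.

Expand $S=\sum_Jc_J\otimes S_J$, where $c_J:=\prod_{i\in J}c_i$ for $J\subset\{1,\dots,m\}$.
The first columns of the matrices $c_J$ are pairwise distinct standard vectors, so each $S_J$ is a submatrix of $S$.
For $J=\{1,\dots,m\}$, we have $S_J=(-1)^{m-1}f_m(\delta^1,\dots,\delta^m)$.
\end{proof}

\subsection{From $\Gamma$ to the free field}

\begin{claim}\label{transfer}
The rank of $f_m$ is at most $8^mN\eta$ at every point of $(\U^g)^m$.
\end{claim}

\begin{proof}
We prove by induction on $i$ that the rank is at most $4^i2^mN\eta$ when the first $i$ arguments lie in $\U^g$ and the other ones in $\Gamma$.
The case $i=0$ is Claim \ref{small}.

Let $i\geq1$. Fix the first $i-1$ arguments in $\U^g$ and the last $m-i$ ones in $\Gamma$. What remains is a matrix $F(z)$ of linear forms over $\U$.
The set $F(\Gamma)$ is an additive group, and its greatest rank $s$ is at most $4^{i-1}2^mN\eta$.
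By Lemma \ref{crude}, there are invertible matrices $P_1$ and $Q_1$ over $\U$ such that the entries of $P_1F(z)Q_1$ vanish on $\Gamma$, except in a set of at most $4s$ rows and columns.
By Lemma \ref{persist}, the entries that vanish on $\Gamma$ are zero as linear forms. Hence $\rk F(\xi)\leq4s$ for all $\xi\in\U^g$.
\end{proof}

In the free field, the sum over permutations can be undone.

\begin{claim}\label{words}
One has $\rk w_m(x,\dots,x)\leq(m+1)8^mN\eta$.
\end{claim}

\begin{proof}
Evaluate $f_m$ at $mg$ distinct free generators $x^i_\nu$ of $\calF$. By Claim \ref{transfer} and (U1), the result is a product of two matrices over $\calF$ with inner size at most $8^mN\eta$.
Apply a $\calZ$-algebra homomorphism $\calF\rightarrow\Mat_{m+1}(\U)$ that takes each $u\in\D$ to $uI_{m+1}$ and each $x^i_\nu$ to $x_\nu E_{i,i+1}$, where the $E_{i,j}$'s are the matrix units.
The image, seen as a matrix over $\U$, has rank at most $(m+1)8^mN\eta$. Only the identity permutation contributes to it, so up to the order of rows and columns it equals
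$E_{1,m+1}\otimes w_m(x,\dots,x)$.
\end{proof}

\subsection{Conclusion}

Let $h\geq2$, and let $J_h$ be the lower triangular nilpotent Jordan block of size $h$. Put $M:=I_N\otimes B_0(x)$ and
$$H:=I_h\otimes T+J_h\otimes M.$$
We estimate the rank of $H$ in two ways. The computation that led to \eqref{schur} gives
$$\rk H=ha+\rk\sum_{m=1}^{h-1}(-1)^{m-1}J_h^m\otimes w_m(x,\dots,x).$$
By Claim \ref{words},
\begin{equation}\label{upper}
\rk H\leq hN\rho^*+K_hN\eta,\quad\text{where}\quad K_h:=h\sum_{m=1}^{h-1}(m+1)8^m.
\end{equation}

On the other hand, $T+\tau M$ is block triangular, with all its diagonal blocks equal to $A_0+\tau B_0(x)$. This block is invertible at $\tau=1$, because $A_0+B_0(z)$ is full.
Hence $T+\tau M$ is invertible over $\U(\tau)$. If $(v_0,\dots,v_{h-1})$ belongs to $\Ker H$, then
$$(T+\tau M)\sum_{k=0}^{h-1}v_k\tau^k=\tau^hMv_{h-1}.$$
So a vector of $\Ker H$ is determined by its last component $v_{h-1}\in\U^{Nn}$, and
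\begin{equation}\label{lower}
\rk H\geq(h-1)Nn.
\end{equation}
From \eqref{upper} and \eqref{lower}, we get $(h-1)n\leq h\rho^*+K_h\eta$. The constant $K_h$ depends neither on $\eta$ nor on $N$.
Letting first $\eta$ tend to $0$ and then $h$ tend to infinity, we obtain $\rho^*=n$. By Claim \ref{cube}, this proves Proposition \ref{key}.

\vskip 2mm
Theorem \ref{main} follows. Assume that (a) holds. Then (b) results from Lemma \ref{linearization} and Proposition \ref{key}.
An affine matrix $L$ with generic rank $r_0$ has a full submatrix of size $r_0$, which is invertible at some point of $\Gamma$.
If $L(\Gamma)$ is a rank-$\overline r$ set, then $r_0\leq r$, and Lemma \ref{generic} yields (c).

Conversely, assume that a non-zero linear form $t$ vanishes on $\Gamma$. The expression $t^{-1}$ is defined at $x\in\U^g$ and at no point of $\Gamma$, so (b) fails.
Since $t(\D^g)\neq\{0\}$, condition (c) fails for the $1$ by $1$ matrix $t$ and $r=0$. \qed

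\section{The proofs of the corollaries}\label{cors}

\subsection{Subrings and automorphisms}

The set in Corollary \ref{autos} is an additive group. Setting all the $\xi_j$'s but one to zero, we see from Lemma \ref{independence} that it satisfies (a).
Hence it is dense, and Corollary \ref{autos} is proved.

Next, let $\calV=A+V$ be a rank-$\overline r$ coset of a left $R$-submodule $V$. Choose $A_1,\dots,A_g$ in $V$ that span the same left $\D$-vector space as $V$,
and put $L:=A+\sum_iz_iA_i$. Then
$$L(R^g)\subset\calV\subset L(\D^g).$$
The group $R^g$ satisfies (a), and hence (c). This proves Corollary \ref{modules}.

\subsection{Left vector spaces}

We prove Corollary \ref{flanders}. If $\D$ is centrally finite, it follows from Theorem \ref{source} with $\F=\calZ$.
Otherwise, write $\calV=L(\D^g)$ with $L=A+\sum_iz_iA_i$. By Proposition \ref{key}, the generic rank of $L$ is at most $r$. Since
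$$x_{g+1}A+\sum_{i=1}^gx_iA_i=x_{g+1}\,L(x_{g+1}^{-1}x_1,\dots,x_{g+1}^{-1}x_g)$$
has rank at most $r$, Lemma \ref{generic} shows that the left $\D$-span $\calV'$ of $\calV$ is $r$-decomposable, by means of subspaces $U$ and $W$.

We can take for $W$ the right span of $\calV'U$. It is then also stable under left multiplication by scalars, and hence under entrywise conjugation.
Its reduced echelon basis is unique, and so it has entries in $\calZ$. Thus $P\calV'Q\subset\calR(s,t)$ for some $P\in\GL_n(\calZ)$, some $Q\in\GL_p(\D)$, and $s+t\leq r$.
The map $M\mapsto PMQ$ is left $\D$-linear, whence
$$\dim_\D\calV\leq\dim_\D\calR(s,t)=n(s+t)-s(n-p+t)\leq nr.$$
If $\dim_\D\calV=nr$, then $P\calV Q=\calR(s,t)$ and $s+t=r$, and moreover either $s=0$, or $t=0$ and $n=p$. \qed

\subsection{Subnormal subgroups}

We prove Corollary \ref{subnormal}. We use Stuth's form of the Cartan--Brauer--Hua theorem \cite{Stuth}:
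a non-central division subring of $\D$ that is normalized by a non-central subnormal subgroup of $\D^\times$ equals $\D$.

Take a chain $N=N_q\trianglelefteq\cdots\trianglelefteq N_1\trianglelefteq\D^\times$ with $q\geq1$, and put $N_0:=\D$.
We show by induction on $i$ that all the Cartesian powers of $N_i$ are dense. For $i=0$ this is part of Corollary \ref{autos}. Let $i\geq1$,
and let $\Delta$ be the additive group of all the finite sums of elements $b-aba^{-1}$ with $b\in\D$ and $a\in N_i$.

Assume that a non-zero linear form in one variable vanishes on $\Delta$, and let $\sum_ju_jz_1v_j$ be a shortest expression for it.
Then $\sum_ju_j\otimes v_j=\sum_ju_ja\otimes a^{-1}v_j$ for all $a\in N_i$. Hence the $\calZ$-span of the $u_j$'s is stable under right multiplication by $N_i$.
So the $\calZ$-span of $N_i$ is a finite-dimensional division algebra, which contradicts Stuth's theorem. Therefore $\Delta^g$ satisfies (a).

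Let $e$ be a rational expression in $g$ variables that is defined somewhere. The affine matrix $A+B(z):=L_e(1+z_1,\dots,1+z_g)$ is full.
Apply Lemma \ref{weights} to it, this time with $\varepsilon=1$. By Proposition \ref{key}, the matrix $A_0+B_0(\gamma)$ is invertible for some $\gamma\in\Delta^g$. Write
$$\gamma_\nu=\sum_k\bigl(b_{\nu k}-a_{\nu k}b_{\nu k}a_{\nu k}^{-1}\bigr)\quad\text{with }a_{\nu k}\in N_i,$$
and consider, in new variables $y_{\nu k}$, the rational expressions
$$\phi_\nu(y):=\prod_ky_{\nu k}\,a_{\nu k}\,y_{\nu k}^{-1}\,a_{\nu k}^{-1}.$$
At the point $y_{\nu k}=1+\tau b_{\nu k}$ over the extension $\D((\tau))$, we have $\phi_\nu=1+\tau\zeta_\nu$, where $\zeta_\nu\in\D[[\tau]]$ has constant term $\gamma_\nu$. There,
$$\tau^\alpha P\,L_e(\phi_1,\dots,\phi_g)\,Q\,\tau^\beta=A_\tau+B_\tau(\zeta)\equiv A_0+B_0(\gamma)\pmod\tau$$
is invertible. Thus the expression $e(\phi_1(y),\dots,\phi_g(y))$ is defined at that point, and so are all the $\phi_\nu$'s.
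The induction hypothesis, applied to the sum of these $g+1$ expressions, gives a point with coordinates in $N_{i-1}$ at which they are all defined.
The values of the $\phi_\nu$'s at this point belong to $N_i$. Hence $e$ is defined at some point of $N_i^g$, which completes the proof. \qed

\end{document}
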